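\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\ii}{\mathrm i}
\newcommand{\toP}{\stackrel{\P}{\to}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{korr}[theo]{Corollary}

\title{Extremal behavior of non-Hermitian matrix processes:\\ universality of the Brown-Resnick limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Brown-Resnick process arises classically from maxima of independent processes, such as Brownian motions or squared Bessel processes. We prove that it is also the universal limit of the spectral radius of a large non-Hermitian matrix whose i.i.d.\ complex entries evolve in time. The finite-dimensional distributions converge for general entry distributions and a large class of dynamics. For Gaussian increments, convergence holds on the space of continuous functions. We also find the exact noise sensitivity of the spectral radius: it decorrelates when about $n^{3/2}/\sqrt{\ln n}$ of the $n^2$ entries are resampled, and the transition is given by the H\"usler-Reiss distributions. The proofs derive the dynamics from the known limit law at a fixed time by means of complex analysis.
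\end{abstract}

\noindent\textit{Keywords:} Brown-Resnick process, extreme value theory, functional convergence, non-Hermitian random matrix, spectral radius, universality

\section{Introduction}\label{sec:intro}

Pointwise maxima of many stochastic processes are a basic object of spatial extreme value theory. Brown and Resnick \cite{BR} found their limit for independent Brownian motions. The finite-dimensional distributions of this limit are those of H\"usler and Reiss \cite{HR}, and general Gaussian processes were treated in \cite{KSH,Kab}. The limit is not tied to Gaussianity. It was obtained for chi-square vectors in \cite{HKW}, and Das, Engelke and Hashorva \cite{DEH} proved functional convergence for squared Bessel processes and scalar products of Brownian motions. They proposed to study next particles that are not identically distributed, or not independent.

Random matrices provide a natural system of strongly dependent particles. Let $B_n(t)$ be an $n\times n$ matrix of independent standard complex Brownian motions. Its $n$ eigenvalues start at the origin and move in the plane, and their maximal displacement is the spectral radius $\rho(B_n(t))$. By a theorem of Kostlan \cite{Kos}, for each fixed $t$ the variable $2\rho(B_n(t))^2$ is distributed as the maximum at time $t$ of independent squared Bessel processes of dimensions $2,4,\dots,2n$. Put
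\begin{equation}\label{const}
\gamma_n=\ln n-2\ln\ln n-\ln (2\pi),\qquad b_n=\sqrt n+\tfrac12\sqrt{\gamma_n},\qquad c_n=2\sqrt{n\gamma_n}.
\end{equation}
Rider \cite{Rid} showed that
\begin{equation}\label{gumbel}
\lim_{n\to\infty}\P\Bigl(2\sqrt{\gamma_n}\bigl(\rho(B_n(t))/\sqrt t-b_n\bigr)\le y\Bigr)=\exp(-e^{-y}),\qquad y\in\R .
\end{equation}
Cipolloni, Erd\H{o}s and Xu \cite{CEX} proved that \eqref{gumbel} holds for general matrices with i.i.d.\ complex entries, which settled a conjecture of Bordenave and Chafa\"{\i}.

We ask for the limit of the quantity in \eqref{gumbel} as a process in $t$. For Hermitian Brownian motion the corresponding limit is the Airy process \cite{PS,Joh}. In the non-Hermitian case we know of no answer, even for Gaussian entries and two time points. Kostlan's identity does not extend to several times. Moreover, the equation of motion of the eigenvalues is not autonomous, since it involves the eigenvector overlaps of Chalker and Mehlig \cite{CM}; see \cite{BD,GW}. The closest earlier results are of two kinds. Bourgade, Cipolloni and Huang \cite{BCH} found the space-time fluctuations of linear eigenvalue statistics. The law of the overlaps at a fixed time was computed for Gaussian entries in \cite{BD,Fyo}, and Osman \cite{Osm} proved its universality in the bulk and at bounded distance from the circle $|z|=\sqrt n$. By \eqref{gumbel}, the extreme eigenvalues lie beyond this range.

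We prove that the limit is the Brown-Resnick process, and that it does not depend on the distribution of the entries or of their increments. The time scale is $1/c_n$, in place of the order $1/\ln n$ found for independent particles. The idea is to multiply the increment of the matrix by a complex parameter. For each value of the parameter we again have an i.i.d.\ matrix, so \cite{CEX} applies. We show that this forces each extreme eigenvalue to be, in the limit, an entire function of the parameter, and in fact an affine one. The invariance of the limiting Poisson process then determines the joint law of the slopes.

Section \ref{sec:two} describes the model and states the results. Section \ref{sec:proofs} contains the main lemma, a deterministic statement on the continuation of extreme eigenvalues, and the proofs of the theorems. Open questions are collected in Section \ref{sec:conclude}. The Appendix provides a converse to the Brown-Resnick invariance property and a maximal inequality.

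\section{Extremal behavior of the spectral radius of matrix processes}\label{sec:two}

Let $U_1>U_2>\cdots$ be the points of a Poisson process on $\R$ with intensity $e^{-y}dy$. Let $W$ be a centered real Gaussian process on a set $T$ with covariance function $\Gamma$, and let $W_i$, $i\in\N$, be independent copies of $W$, independent of the $U_i$. We write $M_{W,k}(t)$ for the $k$th largest of the numbers $U_i+W_i(t)-\Gamma(t,t)/2$, $i\in\N$. In particular,
\[
M_W(t):=M_{W,1}(t)=\max_{i\in\N}\bigl(U_i+W_i(t)-\Gamma(t,t)/2\bigr),\qquad t\in T,
\]
is the Brown-Resnick process associated with $W$. A standard Brownian motion $W=B$ gives the original process $M_B$ of \cite{BR}.

For each $n$, let $x=x_n$ be a complex random variable and let $e(t)=e_n(t)$, $t\in T$, be a complex process. Let $X_n$ and $E_n(t)$ be $n\times n$ matrices whose pairs of corresponding entries are i.i.d.\ copies of $(x,e(\cdot))$, and put
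\[
X_n(t)=X_n+E_n(t),\qquad \sigma_n^2(t)=1+\E|e(t)|^2 .
\]
We assume the following for all $s,t\in T$.
\begin{enumerate}
\item[(A1)] $\E x=\E x^2=0$, $\E|x|^2=1$ and $\E[e(s)e(t)]=0$. For every $p\geq1$, the moments $\E|x|^p$ and $\E|e(t)|^p$ are bounded in $n$.
\item[(A2)] $\E[e(t)\mid x]=0$, the conditional covariance $\E[e(s)\overline{e(t)}\mid x]$ is real, and
$c_n\E[|e(t)|^2\mid x]\le C_t(1+|x|^2)$ with $C_t$ independent of $n$.
\item[(A3)] $c_n\E[e(s)\overline{e(t)}]\to\Gamma(s,t)$ as $n\to\infty$.
\end{enumerate}
No density is required, and the increment $e$ may depend on $x$. Let $\rho_k(A)$ be the $k$th largest modulus of an eigenvalue of $A$, counted with multiplicity, and define
\[
M_{n,k}(t)=2\sqrt{\gamma_n}\Bigl(\frac{\rho_k(X_n(t))}{\sigma_n(t)}-b_n\Bigr).
\]
Our first result states that the extreme eigenvalues behave like the particles of the Brown-Resnick system.

\begin{theo}\label{thm1}
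Under (A1)--(A3), the finite-dimensional distributions of $\{M_{n,k}(t):k\in\N,\,t\in T\}$ converge to those of $\{M_{W,k}(t):k\in\N,\,t\in T\}$ as $n\to\infty$.
\end{theo}

Every Brown-Resnick process occurs as a limit: take $e=(W_1+\ii W_2)/\sqrt{2c_n}$, independent of $x$. For Gaussian increments the convergence is functional, while the initial matrix remains general.

\begin{theo}\label{thm2}
Assume (A1)--(A3) with $T=[0,1]^d$. Suppose that $e$ is a continuous complex Gaussian process, independent of $x$, and that $c_n\E|e(s)-e(t)|^2\le C|s-t|^\nu$ for constants $C,\nu>0$. Then $M_{n,1}$ converges weakly to $M_W$ on $C([0,1]^d)$.
\end{theo}

We give some special cases. For an $n\times n$ matrix $A$, write $G_n(A)=2\sqrt{\gamma_n}(\rho(A)-b_n)$.

\begin{korr}\label{cor1}
Let the entries of the $n\times n$ matrix $Z_n(t)$ be i.i.d.\ copies of a complex process $\xi(t)$.
\begin{enumerate}
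\item[(a)] Let $\xi$ be a L\'evy process with all moments finite, $\E\xi(1)=\E\xi(1)^2=0$ and $\E|\xi(1)|^2=1$. Then
\[
G_n\Bigl(\frac{Z_n(1+t/c_n)}{\sqrt{1+t/c_n}}\Bigr)\to M_B(t),\qquad t\ge0,
\]
in finite-dimensional distributions. If $\xi$ is a Brownian motion, weak convergence holds on $C[0,1]$.
\item[(b)] Let $\xi$ be a continuous centered stationary Gaussian field on $\R^d$ with $\E[\xi(s)\xi(t)]=0$ and real covariance function $r(t)=1-|t|^\nu/2+o(|t|^\nu)$ as $t\to0$, where $0<\nu\le2$. Then $G_n(Z_n(c_n^{-1/\nu}t))$ converges weakly to $M_W(t)$ on $C([0,1]^d)$, where $W$ is the fractional Brownian field with variance $|t|^\nu$.
\end{enumerate}
\end{korr}

The next corollary gives the noise sensitivity of the spectral radius. For comparison, the top eigenvector of a Wigner matrix decorrelates when about $n^{5/3}$ entries are resampled \cite{BLZ}. We denote the standard normal distribution function by $\Phi$.

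\begin{korr}\label{cor2}
Let $x$ satisfy (A1). Obtain $X_n'$ from $X_n$ by replacing each entry, independently with probability $p_n$, by an independent copy. If $p_n\sqrt{n\ln n}\to\ell^2$ with $\ell\in(0,\infty)$, then $\P(G_n(X_n)\le y_1,\,G_n(X_n')\le y_2)$ converges to the H\"usler-Reiss distribution function
\[
\exp\Bigl(-e^{-y_1}\Phi\Bigl(\ell+\frac{y_2-y_1}{2\ell}\Bigr)-e^{-y_2}\Phi\Bigl(\ell+\frac{y_1-y_2}{2\ell}\Bigr)\Bigr).
\]
If $\ell=0$, then $G_n(X_n)-G_n(X_n')\toP0$. If $\ell=\infty$, the two variables are asymptotically independent.
\end{korr}

Finally, the proof yields a result on a single matrix, which explains the time scale. Let $\lambda_1,\lambda_2,\dots$ be the eigenvalues of $X_n$ in order of decreasing modulus. If $\lambda_i$ is simple, choose left and right eigenvectors with $l_i^*r_i=1$. The diagonal overlap $O_i=\|l_i\|^2\|r_i\|^2$ is the squared condition number of $\lambda_i$.

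\begin{theo}\label{thm3}
Let $x$ satisfy (A1) and fix $i\in\N$. Then $\lambda_i$ is simple with probability tending to one, and $O_i\sqrt{(\ln n)/n}\toP1$.
\end{theo}

\section{Proofs}\label{sec:proofs}

Throughout, $n$ is large and $a_+=\max(a,0)$. The letters $Y,Y_0,Y_1,\dots$ denote $n\times n$ matrices of i.i.d.\ standard complex Gaussian variables, independent of each other and of everything else. Quantities that are defined only with probability tending to one are set to zero elsewhere.

We use two results from random matrix theory. Their estimates depend on the entry distribution only through the stated bounds, so this distribution may vary with $n$.

\begin{theo}\label{known}
Let $A_n$ be an $n\times n$ matrix of i.i.d.\ copies of $\xi_n$, where $\E\xi_n=\E\xi_n^2=0$, $\E|\xi_n|^2=1$ and $\sup_n\E|\xi_n|^p<\infty$ for all $p\ge1$.
\begin{enumerate}
\item[(a)] (Cipolloni, Erd\H{o}s and Xu \cite{CEX}.) Suppose that $\xi_n$ has a density bounded by a fixed power of $n$. Write the eigenvalues as $(b_n+y_j/(2\sqrt{\gamma_n}))e^{\ii\theta_j}$. On every set $[y_0,\infty)\times[0,2\pi)$, the points $(y_j,\theta_j)$ converge in distribution to a Poisson process with intensity $e^{-y}dy\,d\theta/(2\pi)$. Moreover, all moments of $\max_jy_j$ converge to those of the Gumbel distribution.
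\item[(b)] (Alt, Erd\H{o}s and Kr\"uger \cite{AEK}.) For every $\delta>0$, with probability tending to one, all left and right eigenvectors $v$ of $A_n$ satisfy $\max_j|v_j|\le n^{-1/2+\delta}\|v\|$.
\end{enumerate}
\end{theo}

Define the \emph{height} of $\mu\in\C$ by $h(\mu)=c_n\ln(|\mu|/b_n)$. Uniformly over bounded heights,
\begin{equation}\label{loglin}
2\sqrt{\gamma_n}(|\mu|-b_n)=h(\mu)+o(1),
\end{equation}
and always $h(\mu)\le2\sqrt{\gamma_n}(|\mu|-b_n)_+$. We may therefore work with heights. For a matrix $A$ with eigenvalues $\mu_1,\dots,\mu_n$, put
\[
H(A)=\max_jh(\mu_j),\qquad H^*(A)=\max_{j\ne k}h\Bigl(\frac{\mu_j+\mu_k}2\Bigr)\le H(A).
\]
The function $H^*$ detects two extreme eigenvalues that are close to each other.

By Vesentini's theorem \cite{Ves,Aup}, $\ln\rho$ is plurisubharmonic (psh), that is, subharmonic on complex lines in the space of matrices. The sums $\mu_j+\mu_k$, $j<k$, are the eigenvalues of $A\otimes I+I\otimes A$ on antisymmetric tensors, and this operator is linear in $A$. Hence $H_+$ and $(H^*+L)_+$, $L\in\R$, and their squares are continuous psh functions. Since $e^{\ii\theta}Y$ has the law of $Y$, every continuous psh function $F\ge0$ satisfies
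\begin{equation}\label{submean}
F(A)\le\E F(A+sY),\qquad s\ge0 .
\end{equation}

We begin with the main lemma. It shows that upper bounds on $H$ and $H^*$ prevent an extreme eigenvalue from falling into the bulk. The argument is a quantitative form of the classical proof of Rad\'o's theorem; see \cite[Chapter 12]{Rud}.

\begin{lem}\label{main}
For every $K\ge1$ there are $L(K)$ and $n_0(K)$ with the following property. Let $n\ge n_0(K)$, and let $A(z)$ be an $n\times n$ matrix that is a complex affine function of $z\in\C^m$. Suppose that
\[
H(A(z))\le K\quad\text{and}\quad H^*(A(z))\le-L(K)\qquad\text{for }|z|\le2 .
\]
Then every eigenvalue $\lambda$ of $A(0)$ with $h(\lambda)\ge-K$ extends to a holomorphic function $\lambda(z)$ on $|z|\le1$, such that $\lambda(z)$ is a simple eigenvalue of $A(z)$ and
\[
c_n|\lambda(z)/\lambda-1|\le30K|z|,\qquad |h(\lambda(z))-h(\lambda)|\le31K|z| .
\]
\end{lem}

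\begin{proof}
Put $\kappa=1/(3K)$. Choose $\eta\in(0,\kappa/8)$ so small that $\eta+\ln(\kappa/8)/\ln\eta\le\kappa/10$, and let $L(K)=2/\eta$. Define
\[
\mu_*=b_ne^{K/c_n}\frac{\lambda}{|\lambda|},\qquad f(\mu)=\frac1{1+c_n(1-\mu/\mu_*)} .
\]
For $|z|\le2$, every eigenvalue $\mu$ of $A(z)$ has $|\mu|\le|\mu_*|$. Therefore
\begin{equation}\label{fprop}
|f(\mu)|\le1,\qquad\Re f(\mu)>0,\qquad c_n|1-\mu/\mu_*|\le1/|f(\mu)| .
\end{equation}
Since $0\le c_n(1-\lambda/\mu_*)\le2K$, we also have $f(\lambda)\ge\kappa$.

At most one eigenvalue of $A(z)$, counted with multiplicity, satisfies $|f(\mu)|\ge\eta$. Indeed, by \eqref{fprop} the midpoint of two such eigenvalues would have height at least $K+c_n\ln(1-1/(\eta c_n))$, which exceeds $-L(K)$ for large $n$.

Let $\psi(z)$ and $\varphi(z)$ be the maxima of $|f|$ and of $\Re f$ over the spectrum of $A(z)$. Both are continuous. On the open set $\Omega=\{|z|<2:\psi(z)>\eta\}$, the eigenvalue $\lambda(z)$ maximizing $|f|$ is unique and simple, hence holomorphic. We have $0\in\Omega$ and $\lambda(0)=\lambda$. With $\zeta(z)=f(\lambda(z))$, we have $|\zeta|=\psi$ and $0\le\varphi-\Re\zeta\le\eta$ on $\Omega$.

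We claim that $\psi>\kappa/8$ on $|z|\le1$. By restricting to a complex line through the origin, we may assume for this that $m=1$. Let $p$ be the harmonic function on $|z|<2$ with boundary values $\varphi$, so that $0\le p\le1$. At each boundary point of $\Omega$, either $|z|=2$ or $\psi=\eta$. The function $\ln|\zeta|/\ln\eta$ is harmonic and non-negative on $\Omega$, and it tends to $1$ at boundary points of the second kind. The maximum principle gives
\[
|p-\Re\zeta|\le\eta+\frac{\ln|\zeta|}{\ln\eta}\qquad\text{on }\Omega .
\]
The right-hand side is at most $\kappa/10$ wherever $\psi\ge\kappa/8$. Thus $p(0)\ge9\kappa/10$, and Harnack's inequality yields $p\ge3\kappa/10$ on $|z|\le1$. If $\psi(z)=\kappa/8$ at a point of this disc, then $\kappa/8\ge\Re\zeta(z)\ge\kappa/5$, which is false. Since $\psi(0)\ge\kappa$, the claim follows by continuity.

By \eqref{fprop}, we now have $c_n|\lambda(z)-\lambda|\le(24K+2K)|\mu_*|\le30K|\lambda|$ on $|z|\le1$ for large $n$. The Schwarz lemma gives the first bound. The second follows from $h(\lambda(z))-h(\lambda)=c_n\ln|\lambda(z)/\lambda|$.
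\end{proof}

The continuation of an eigenvalue along a path on which it stays simple is unique. In particular, distinct eigenvalues have distinct continuations in Lemma \ref{main}.

We apply the lemma to random matrices
\[
A_n(z)=X_n+z_1E_{n,1}+\dots+z_mE_{n,m},\qquad z\in\C^m,
\]
whose vectors of corresponding entries are i.i.d.\ copies of a vector $(x,e_1,\dots,e_m)$ depending on $n$. We call $A_n(\cdot)$ an \emph{admissible family} if:
\begin{itemize}
\item this vector is centered, and each of its moments is bounded in $n$;
\item $\E|x|^2=1$ and $\E x^2=\E[xe_k]=\E[x\bar e_k]=\E[e_ke_l]=0$ for all $k,l$;
\item $c_n\E|\sum_kz_ke_k|^2\to Q(z)$ for a Hermitian form $Q$.
\end{itemize}
For each $z$, the matrix $A_n(z)$ is then a multiple of a matrix as in Theorem \ref{known}. The multiple raises all heights by $Q(z)/2+o(1)$.

\begin{lem}\label{bounds}
For an admissible family and all $R,L>0$,
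\begin{equation}\label{L2}
\limsup_{n\to\infty}\sup_{|z|\le R}\E\bigl[H(A_n(z))_+^2\bigr]<\infty,\qquad
\lim_{n\to\infty}\sup_{|z|\le R}\E\bigl[(H^*(A_n(z))+L)_+^2\bigr]=0 .
\end{equation}
Moreover, $\sup_{|z|\le R}H(A_n(z))_+$ is tight and $\sup_{|z|\le R}H^*(A_n(z))\toP-\infty$.
\end{lem}

\begin{proof}
By compactness, it suffices to prove \eqref{L2} along convergent sequences $z_n$. By \eqref{submean}, we may replace $A_n(z_n)$ by $A_n'=A_n(z_n)+n^{-1}Y$. The entries of $A'_n$ have a density bounded by $n^2$, so Theorem \ref{known}(a) shows that $\E[H(A_n')_+^4]$ is bounded.

Suppose that $H(A_n')\le K$ and that the midpoint of two eigenvalues $\mu,\mu'$ has height above $-L$. Then both heights exceed $-2L-K-1$ for large $n$, and the parallelogram law gives
\[
|\mu-\mu'|^2\le4b_n^2\bigl(e^{2K/c_n}-e^{-2L/c_n}\bigr)=o(b_n^2).
\]
So the arguments of $\mu$ and $\mu'$ differ by $o(1)$ modulo $2\pi$. The limiting Poisson process has finitely many points above any level, and their angles are distinct. Hence this event has probability tending to zero. As $K$ is arbitrary, $H^*(A_n')\toP-\infty$. Since $H^*\le H$, uniform integrability completes the proof of \eqref{L2}.

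The supremum over $|z|\le R$ of a non-negative psh function is at most $4^m$ times its average over $|z|\le2R$. The last two assertions thus follow from \eqref{L2}.
\end{proof}

Recall that $\lambda_1,\lambda_2,\dots$ are the eigenvalues of $X_n=A_n(0)$ in order of decreasing modulus.

\begin{lem}\label{motion}
For an admissible family the following hold.
\begin{enumerate}
\item[(i)] For each $z$, the ordered heights of the eigenvalues of $A_n(z)$ converge in finite-dimensional distributions to $(U_k+Q(z)/2)_{k\in\N}$.
\item[(ii)] Fix $i$ and $R$. With probability tending to one, $\lambda_i$ extends to a holomorphic simple eigenvalue $\lambda_i(z)$ of $A_n(z)$ on $|z|\le R$. Moreover, $\sup_{|z|\le R}|u_i(z)|$ is tight, where
\[
u_i(z)=c_n\bigl(\lambda_i(z)/\lambda_i-1\bigr).
\]
\item[(iii)] Fix $z$ and $k$. The probability that the $k$ eigenvalues of $A_n(z)$ of largest modulus are among $\lambda_1(z),\dots,\lambda_N(z)$ tends to one as first $n\to\infty$ and then $N\to\infty$.
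\item[(iv)] Let $u_i^{(j)}$ be the homogeneous part of degree $j$ of the Taylor series of $u_i$. For each $z$,
\[
u_i(z)-u_i^{(1)}(z)-u_i^{(2)}(z)\toP0 .
\]
Furthermore, $\sup_{|z|\le1}\bigl(|u_i^{(2)}(z)|-2Q(z)\bigr)_+\toP0$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{bounds}, the bounds on $H$ and $H^*$ required in Lemma \ref{main} hold on any fixed ball with probability arbitrarily close to one, provided that first $K$ and then $n$ is large. After an affine change of $z$, we can thus apply Lemma \ref{main} with any center and any radius.

(i) The assertion holds for $A_n(z)+n^{-1}Y$ by Theorem \ref{known}(a). This matrix and $A_n(z)$ belong to the admissible family $A_n(z)+z'c_n^{-1/2}Y$, with $z'=\sqrt{c_n}/n\to0$ and $z'=0$ respectively. Applying Lemma \ref{main} with each of them as the center shows that their $k$th largest heights differ by $o_\P(1)$.

(ii) By (i), $h(\lambda_i)$ is tight, so Lemma \ref{main} applies with center $0$.

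(iii) By (i), these $k$ eigenvalues have heights at least $-K$ with probability close to one. Lemma \ref{main} with center $z$ continues them along the segment from $z$ to $0$. They end at eigenvalues of $X_n$ of height at least $-32K$. The number of such eigenvalues is tight by (i).

(iv) By (ii) and the theorems of Montel and Prokhorov, every subsequence has a further one along which $(h(\lambda_i),u_i)$ converges in distribution to a pair $(U_i,u)$. Here $u$ is a random entire function with $u(0)=0$, and the topology is that of locally uniform convergence. We have
\begin{equation}\label{height}
h(\lambda_i(z))=h(\lambda_i)+\Re u_i(z)+o_\P(1),
\end{equation}
and the left-hand side is at most $H(A_n(z))$. By (i), $U_i+\Re u(z)-Q(z)/2$ is stochastically smaller than $U_1$. Hence $\chi(z)=(\Re u(z)-Q(z)/2)_+$ satisfies $\E\chi(z)\le\E|U_1|+\E|U_i|$ for all $z\in\C^m$.

The function $\theta\mapsto\Re u(Re^{\ii\theta}z)$ has mean zero, and its $j$th Fourier coefficient is $R^ju^{(j)}(z)/2$ for $j\ge1$. Therefore
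\[
R^j|u^{(j)}(z)|\le\frac2\pi\int_0^{2\pi}\bigl(\Re u(Re^{\ii\theta}z)\bigr)_+d\theta\le2R^2Q(z)+\frac2\pi\int_0^{2\pi}\chi(Re^{\ii\theta}z)\,d\theta .
\]
The expectation of the last term is bounded in $R$. Letting $R\to\infty$, we find that almost surely $u^{(j)}(z)=0$ for $j\ge3$ and $|u^{(2)}(z)|\le2Q(z)$. By continuity, this holds for all $z$ simultaneously. Since the subsequence was arbitrary, (iv) follows.
\end{proof}

We next write the Taylor coefficients explicitly. Let $\Pi_i=r_il_i^*$ be the spectral projection of $X_n$ at $\lambda_i$, and put
\[
P_i=\frac{\sqrt{c_n}}{\lambda_i}\,\Pi_i,\qquad S_i=\frac1{\sqrt{c_n}}\lim_{\mu\to\lambda_i}(\mu-X_n)^{-1}(I-\Pi_i).
\]
These matrices depend on $X_n$ only. We omit the index $i$ when it is fixed. For $V=\sqrt{c_n}(A_n(z)-X_n)$, second order perturbation theory \cite[Chapter II]{Kat} gives
\[
u_i^{(1)}(z)=\tr(PV)=\sum_\alpha P_\alpha V_\alpha,\qquad
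u_i^{(2)}(z)=\tr(PVSV)=\sum_{\alpha,\beta}J_{\alpha\beta}V_\alpha V_\beta .
\]
Here $\alpha=(j,k)$ and $\beta=(j',k')$ run over the matrix positions, and
\[
V_\alpha=V_{jk},\qquad P_\alpha=P_{kj},\qquad S_\alpha=S_{kj},\qquad J_{\alpha\beta}=\tfrac12(P_{k'j}S_{kj'}+P_{kj'}S_{k'j})=J_{\beta\alpha}.
\]
With $\|\cdot\|$ denoting the Hilbert-Schmidt norm of a matrix, we have
\begin{equation}\label{J}
J_{\alpha\alpha}=P_\alpha S_\alpha,\qquad 2\sum_{\alpha,\beta}|J_{\alpha\beta}|^2=\|P\|^2\|S\|^2+|\tr(PS^*)|^2\ge\|P\|^2\|S\|^2 .
\end{equation}
The bound on $u_i^{(2)}$ in Lemma \ref{motion}(iv) does not depend on the number $m$ of parameters. We use this to show that $J$ is negligible. Put $w_\alpha=1+|(X_n)_{jk}|^2$.

\begin{lem}\label{weights}
Let $x$ satisfy (A1) and fix $i$. Then $\sum_\alpha|P_\alpha|^2w_\alpha^2$ is tight, and
\[
D_n:=\sum_{\alpha,\beta}|J_{\alpha\beta}|^2w_\alpha^2w_\beta^2\toP0 .
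\]
\end{lem}

\begin{proof}
Passing to a subsequence, we may assume that $\E w_\alpha^2\to\kappa\in[1,\infty)$. For $k=0,\dots,m$, let $V_k$ have entries $V_{k,\alpha}=w_\alpha Y_{k,\alpha}$. The family $X_n+c_n^{-1/2}\sum_kz_kV_k$ is admissible, with $Q(z)=\kappa|z|^2$. By Lemma \ref{motion}(ii) and Cauchy's estimate, $\tr(PV_0)$ is tight. Given $X_n$, it is a complex Gaussian variable with variance $\sum_\alpha|P_\alpha|^2w_\alpha^2$. This proves the first assertion.

Put $q_k=\sum_{\alpha,\beta}J_{\alpha\beta}V_{0,\alpha}V_{k,\beta}$ and $Z=\sum_{k=1}^m|q_k|^2$. By Lemma \ref{motion}(iv), with probability tending to one, $|u_i^{(2)}(z)|\le3\kappa|z|^2$ for all $z\in\C^{m+1}$. On this event, every unit vector $v\in\C^m$ satisfies
\[
4\Bigl|\sum_{k=1}^mq_kv_k\Bigr|=\bigl|u_i^{(2)}(1,v)-u_i^{(2)}(1,-v)\bigr|\le12\kappa .
\]
Hence $\P(Z>9\kappa^2)\to0$.

Given $X_n$ and $Y_0$, each $q_k$, $k\ge1$, is complex Gaussian. Given $X_n$, its variance is a non-negative linear combination of standard exponential variables, with mean $D_n$. Thus $\E[|q_k|^2\mid X_n]=D_n$ and $\E[|q_k|^4\mid X_n]\le4D_n^2$. It follows that $\E[Z\mid X_n]=mD_n$ and $\E[Z^2\mid X_n]\le4m^2D_n^2$. By the Paley-Zygmund inequality, $\P(Z\ge mD_n/2\mid X_n)\ge1/16$. Therefore
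\[
\P(mD_n>18\kappa^2)\le16\,\P(Z>9\kappa^2)\to0 .
\]
Since $m$ is arbitrary, the second assertion follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm3}]
Fix $t_1,\dots,t_m\in T$ and put $V_k=\sqrt{c_n}E_n(t_k)$. By (A1)--(A3), the family $A_n(z)=X_n+\sum_kz_kE_n(t_k)$ is admissible, with $Q(z)=\sum_{k,l}z_k\bar z_l\Gamma(t_k,t_l)$.

\emph{Step 1: the linear terms are conditionally Gaussian in the limit.}
Put $N_i^n(k)=\Re\tr(P_iV_k)$. Given $X_n$, these variables are sums over $\alpha$ of independent centered terms. The conditional covariance of $N_i^n(k)$ and $N_j^n(l)$ is
\[
\Sigma^n_{ij}(k,l)=\frac12\Re\sum_\alpha\Bigl(P_{i,\alpha}\overline{P_{j,\alpha}}\;\E[V_{k,\alpha}\overline{V_{l,\alpha}}\mid X_n]+P_{i,\alpha}P_{j,\alpha}\,\E[V_{k,\alpha}V_{l,\alpha}\mid X_n]\Bigr).
\]
By (A2), it is symmetric in $(k,l)$ for fixed $i,j$. By (A2) and Lemma \ref{weights}, it is tight.

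The matrix $P_i$ is a multiple of $r_il_i^*$. So Theorem \ref{known}(b) with $\delta=1/16$ gives, with probability tending to one,
\[
\sum_\alpha|P_{i,\alpha}|^4\,\E[|V_{k,\alpha}|^4\mid X_n]\le n^{-7/2}\|P_i\|^4\sum_\alpha\E[|V_{k,\alpha}|^4\mid X_n] .
\]
The last sum has expectation $O(n^2c_n^2)=O(n^3\ln n)$ by (A1), and $\|P_i\|$ is tight. Hence the left-hand side tends to zero in probability, and Lyapunov's central limit theorem applies conditionally on $X_n$. Consequently, every subsequence has a further one along which
\[
\bigl((h(\lambda_i))_i,\Sigma^n,N^n\bigr)\to\bigl((U_i)_i,\Sigma,N\bigr)
\]
in finite-dimensional distributions. Given $(U_i)_i$ and $\Sigma$, the array $N$ is centered Gaussian with covariance $\Sigma$.

\emph{Step 2: identification of the limit.}
Assume for the moment that
\begin{equation}\label{noquad}
u_i^{(2)}(z)\toP0\qquad\text{for all }i\text{ and }z .
\end{equation}
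For $z\in\R^m$, Lemma \ref{motion}(iv) and \eqref{height} show that along the subsequence, jointly in $i$ and $z$,
\[
h(\lambda_i(z))\to y_i(z):=U_i+\sum_kz_kN_i(k).
\]
The order statistics of any fixed number of these heights converge accordingly. By Lemma \ref{motion}(iii) and \cite[Theorem 3.2]{Bil}, the ordered heights of all eigenvalues of $A_n(z)$ converge to the ordered values of $y_i(z)$, $i\in\N$, jointly for finitely many $z$. Here the $k$th ordered value is defined as the increasing limit of the $k$th largest among the first $j$ values, as $j\to\infty$.

By Lemma \ref{motion}(i), these ordered values have the law of $(U_k+Q(z)/2)_k$. In particular they are finite and tend to $-\infty$, so they exhaust the points $y_i(z)$. Thus, for every $z\in\R^m$, the points $y_i(z)-Q(z)/2$ form a Poisson process with intensity $e^{-y}dy$. Applying Lemma \ref{rigid} to the positive multiples of $z$, we obtain
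\[
\sum_{k,l}z_kz_l\Sigma_{ij}(k,l)=Q(z)\,\mathbf 1_{\{i=j\}}\qquad\text{almost surely.}
\]
By the symmetry in $(k,l)$, this gives $\Sigma_{ij}(k,l)=\Gamma(t_k,t_l)\mathbf 1_{\{i=j\}}$. So the vectors $N_i$ are independent copies of $(W(t_k))_{k\le m}$, independent of $(U_i)_i$, whatever the subsequence.

Now let $z$ run through the coordinate vectors. Division by $\sigma_n(t_k)$ lowers all heights by $\Gamma(t_k,t_k)/2+o(1)$. In view of \eqref{loglin}, Theorem \ref{thm1} follows once \eqref{noquad} is established.

\emph{Step 3: the quadratic terms vanish.}
Fix $i$ and $z$. Put $V=\sum_kz_kV_k$ and $v_\alpha=\E[|V_\alpha|^2\mid X_n]$, so that $v_\alpha\le Cw_\alpha$ by (A2). We bound the sum over $\alpha\ne\beta$ in conditional $L^2$ and the sum over $\alpha=\beta$ in conditional $L^1$. By \eqref{J},
\begin{equation}\label{quad}
\E\bigl[|u_i^{(2)}(z)|\bigm|X_n\bigr]\le\Bigl(2\sum_{\alpha,\beta}|J_{\alpha\beta}|^2v_\alpha v_\beta\Bigr)^{1/2}+\sum_\alpha|P_\alpha||S_\alpha|v_\alpha .
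\end{equation}
The first term is at most $C\sqrt{2D_n}$, which tends to zero in probability by Lemma \ref{weights}.

Consider first the special case $m=1$, $V_1=Y$, in which $Q(z)=v_\alpha=|z|^2$. By \eqref{J},
\begin{equation}\label{PS}
\|P\|\,\|S\|\le\sqrt{2D_n}\toP0 .
\end{equation}
So the second term of \eqref{quad} also tends to zero, and \eqref{noquad} holds in this case. Here $\Sigma^n_{ii}(1,1)=\|P\|^2/2$, and Step 2 gives
\[
\|P\|^2=c_nO_i/|\lambda_i|^2\toP2 .
\]
Since $|\lambda_i|^2/n\toP1$ and $\gamma_n\sim\ln n$, this proves Theorem \ref{thm3}. Together with \eqref{PS}, it also shows that $\|S\|\toP0$, which is a statement about $X_n$ alone.

In the general case, the second term of \eqref{quad} is at most $C(\sum_\alpha|P_\alpha|^2w_\alpha^2)^{1/2}\|S\|$. By Lemma \ref{weights}, this tends to zero in probability. Thus \eqref{noquad} holds, and the proof is complete.
\end{proof}

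\begin{proof}[Proof of Theorem \ref{thm2}]
In view of Theorem \ref{thm1}, only tightness remains to be shown. Put $g(t)=\sqrt{c_n}\,e(t)$. The $L^2$ norms $\|g(t)\|_2$ are bounded uniformly in $t$ and $n$. Fix $R\ge1$ with $\|g(t)-g(s)\|_2\le R^2$ for all $s,t,n$, and let
\[
\Delta(s,t)=R\,\frac{g(t)-g(s)}{\|g(t)-g(s)\|_2^{1/2}},
\]
with $0/0=0$. Let $\Theta$ be the set of variables $z_1g(s)+z_2\Delta(s,t)$, where $s,t\in T$ and $z_1,z_2\in\C$ have rational coordinates and $|z_1|,|z_2|\le2$. For $g\in\Theta$, let $Z(g)$ be the matrix of the corresponding copies of $g$, so that $Z(g(t))=\sqrt{c_n}E_n(t)$.

The map $v\mapsto v/\|v\|_2^{1/2}$ is H\"older continuous with exponent $1/2$ and constant $3$. So the parametrization of $\Theta$ is H\"older continuous, uniformly in $n$, and $\Theta$ satisfies the assumptions of Lemma \ref{maximal} with a constant independent of $n$. We apply that lemma, conditionally on $X_n$, to the functions
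\[
A\mapsto H(X_n+c_n^{-1/2}A)_+\qquad\text{and}\qquad A\mapsto\bigl(H^*(X_n+c_n^{-1/2}A)+L\bigr)_+ .
\]
The resulting upper bounds are controlled by \eqref{L2} for the family $X_n+zc_n^{-1/2}Y$. Hence
\[
\sup_{g\in\Theta}H(X_n+c_n^{-1/2}Z(g))_+\ \text{ is tight},\qquad\sup_{g\in\Theta}H^*(X_n+c_n^{-1/2}Z(g))\toP-\infty .
\]
By continuity, these suprema do not change if we allow all complex $z_1,z_2$ of modulus at most $2$.

Let $\delta>0$. For a suitable $K\geq 1$ and all large $n$, the following holds with probability at least $1-\delta$: the first supremum is at most $K$, the second is at most $-\max(L(K),L(32K))$, and $H(X_n)\ge-K$. We work on this event and take rational $s,t$.

Lemma \ref{main}, applied to $X_n+zE_n(s)$, gives $H(X_n(s))\ge-32K$. We apply it again, with $32K$ in place of $K$, to
\[
A(z)=X_n(s)+zc_n^{-1/2}Z(\Delta(s,t)).
\]
This matrix equals $X_n(t)$ at $z=\|g(t)-g(s)\|_2^{1/2}/R\le1$. Following an eigenvalue of $X_n(s)$ of largest modulus, we obtain
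\[
H(X_n(t))\ge H(X_n(s))-C'K|t-s|^{\nu/4},
\]
with $C'$ independent of $n,s,t$. By symmetry and continuity, $t\mapsto H(X_n(t))$ lies in a fixed compact subset of $C([0,1]^d)$.

The functions $c_n\ln\sigma_n(t)=\frac{c_n}2\ln(1+\|g(t)\|_2^2/c_n)$ are bounded and equicontinuous. Together with \eqref{loglin}, this proves that $M_{n,1}$ is tight.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
For (a), take $x=\xi(1)$ and $e(t)=\xi(1+t/c_n)-\xi(1)$. Then (A1)--(A3) hold with $\Gamma(s,t)=\min(s,t)$. In the Brownian case, Theorem \ref{thm2} applies with $\nu=1$.

For (b), write $t_n=c_n^{-1/\nu}t$, and take $x=\xi(0)$ and $e(t)=\xi(t_n)/r(t_n)-\xi(0)$. This Gaussian process is independent of $x$, and $X_n(t)/\sigma_n(t)=Z_n(t_n)$. Moreover,
\[
c_n\E[e(s)\overline{e(t)}]=c_n\Bigl(\frac{r(s_n-t_n)}{r(s_n)r(t_n)}-1\Bigr)\to\frac{|s|^\nu+|t|^\nu-|s-t|^\nu}2 .
\]
Since $|r(s_n)-r(t_n)|\le\|\xi(s_n)-\xi(t_n)\|_2$, we also have
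\[
c_n\E|e(s)-e(t)|^2\le Cc_n\E|\xi(s_n)-\xi(t_n)|^2\le C'|s-t|^\nu .
\]
So Theorem \ref{thm2} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Let $\ell<\infty$, and let $(x,x')$ be a pair of corresponding entries. Take $T=\{0,1\}$, $e(0)=0$ and $e(1)=x'/(1-p_n)-x$. Then $\E[e(1)\mid x]=0$, $\E e(1)^2=0$ and
\[
\E[|e(1)|^2\mid x]=\frac{p_n+p_n(1-p_n)|x|^2}{(1-p_n)^2}.
\]
Thus (A1)--(A3) hold with $\Gamma(1,1)=\lim2c_np_n=4\ell^2$, and $X_n(1)/\sigma_n(1)=X_n'$. Theorem \ref{thm1} gives the limit $(M_W(0),M_W(1))$, where $W(0)=0$ and $W(1)$ has variance $4\ell^2$. For $\ell>0$ this pair has the stated distribution \cite{HR,KSH}, and for $\ell=0$ its components coincide.

Now let $\ell=\infty$. Let $f$ and $g$ be the indicators of $\{G_n\le y_1\}$ and $\{G_n\le y_2\}$. Write $\Cov_p(f,g)$ for the covariance of $f(X_n)$ and $g(X_n')$ under resampling probability $p$. In terms of the components $f_k,g_k$ of order $k$ in the Hoeffding decomposition,
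\[
\Cov_p(f,g)=\sum_{k\ge1}(1-p)^k\,\E[f_kg_k].
\]
By the Cauchy-Schwarz inequality, $\Cov_{p_n}(f,g)^2\le\Cov_p(f,f)$ for $p\le p_n$. For $p=a^2/\sqrt{n\ln n}$, the right-hand side converges to $\exp(-2\Phi(a)e^{-y_1})-\exp(-2e^{-y_1})$ by the first part. This tends to zero as $a\to\infty$.
\end{proof}

\section{Conclusion and further work}\label{sec:conclude}

We have shown that the Brown-Resnick process plays for the spectral radius of complex i.i.d.\ matrices the role that the Airy process plays for the largest eigenvalue of Hermitian ones. Only second moments of the increments enter the limit. The extreme eigenvalues move much faster than independent particles because their overlaps are of size $\sqrt{n/\ln n}$.

The only facts about random matrices that we used are the two fixed-time statements of Theorem \ref{known}. The method may therefore apply to other ensembles and to the rightmost eigenvalue. It does not cover real matrices, since a complex multiple of a real increment leaves that class. Two further questions remain open. One is functional convergence for dynamics with jumps, where we have obtained only the finite-dimensional distributions. The other concerns the supremum of the normalized spectral radius over a time interval of fixed length, for which Theorem \ref{thm2} suggests a Gumbel law involving the Pickands constant.

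\section*{Appendix}
\setcounter{theo}{0}
\renewcommand{\thetheo}{A.\arabic{theo}}

The Poisson process $\{U_i\}$ is invariant under i.i.d.\ Gaussian displacements with variance $q$ and mean $-q/2$ \cite{BR}. The following lemma is a converse. The opposite problem, in which the displacements are given and the invariant configurations are sought, is studied in \cite{RA,AA}.

\begin{lem}\label{rigid}
Let $\Sigma=(\Sigma_{ij})_{i,j\in\N}$ be a random covariance matrix, possibly dependent on $(U_i)_i$. Given $(U_i)_i$ and $\Sigma$, let $(N_i)_i$ be centered Gaussian with covariance $\Sigma$. Let $q\ge0$, and suppose that for every $r>0$ the points $U_i+rN_i-r^2q/2$ form a Poisson process with intensity $e^{-y}dy$. Then $\Sigma_{ij}=q\mathbf 1_{\{i=j\}}$ almost surely.
\end{lem}

\begin{proof}
Let $0<\theta<1$. The pair $(e^{-U_1},e^{-U_2})$ has density $e^{-t}$ on $\{0<s<t\}$, so $\E e^{\theta U_1}$ and $\E e^{\theta(U_1+U_2)}$ are finite. We compare one or two of the displaced points with the largest ones and integrate out $N$. For $i\ne j$ and all $r>0$, this gives
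\begin{align*}
\E\exp\Bigl(\theta U_i+\tfrac12r^2\theta(\theta\Sigma_{ii}-q)\Bigr)&\le\E e^{\theta U_1},\\
\E\exp\Bigl(\theta(U_i+U_j)+\tfrac12r^2\theta\bigl(\theta(\Sigma_{ii}+\Sigma_{jj}+2\Sigma_{ij})-2q\bigr)\Bigr)&\le\E e^{\theta(U_1+U_2)} .
\end{align*}
Letting $r\to\infty$ and then $\theta\to1$, we obtain almost surely
\begin{equation}\label{upper}
\Sigma_{ii}\le q,\qquad\Sigma_{ii}+\Sigma_{jj}+2\Sigma_{ij}\le2q .
\end{equation}
This settles the case $q=0$.

Let $q>0$ and put $U_i'=U_i+N_i-q/2$. For a standard normal variable $\mathcal N$, the function $\phi(y,v)=\E(y+\sqrt v\,\mathcal N-q/2)_+$ is strictly increasing in $v$, and $\int\phi(y,q)e^{-y}dy=\int y_+e^{-y}dy=1$. Hence
\[
1=\E\sum_i(U_i')_+=\E\sum_i\phi(U_i,\Sigma_{ii})\le\E\sum_i\phi(U_i,q)=1 .
\]
So $\Sigma_{ii}=q$ for all $i$, and \eqref{upper} gives $\Sigma_{ij}\le0$ for $i\ne j$.

For a Gaussian pair $(\xi,\xi')$ with fixed means and fixed positive variances, $\E[\xi_+\xi'_+]$ is strictly increasing in the covariance, with derivative $\P(\xi>0,\xi'>0)$. The second factorial moment measures of the two Poisson processes now yield
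\[
1=\E\sum_{i\ne j}(U_i')_+(U_j')_+\le\E\sum_{i\ne j}\phi(U_i,q)\phi(U_j,q)=1 .
\]
Equality forces $\Sigma_{ij}=0$.
\end{proof}

The second lemma combines chaining with Gaussian hypercontractivity. Dilation inequalities of the type \eqref{hyper} below go back to Janson \cite{Jan} for holomorphic functions; see also \cite{GKL}.

\begin{lem}\label{maximal}
Let $\Theta$ be a countable set of centered, jointly Gaussian complex variables with $\E[gg']=0$ and $\|g\|_2\le D$ for all $g,g'\in\Theta$. Suppose that for $0<\delta\le1$, the set $\Theta$ can be covered by $D\delta^{-D}$ balls of radius $\delta$ in $L^2$. Let $Z(g)$, $g\in\Theta$, be $n\times n$ matrices whose entries are i.i.d.\ copies of the family $\Theta$. Then there are constants $C$ and $\tau$, depending only on $D$, such that
\[
\E\sup_{g\in\Theta}F(Z(g))\le C\,\|F(\tau Y)\|_2
\]
for every continuous psh function $F\ge0$ of polynomial growth.
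\end{lem}

\begin{proof}
Let $G$ be any such function and let $p\ge2$. The Ornstein-Uhlenbeck operator with correlation $p^{-1/2}$ is a contraction from $L^2$ to $L^p$ by Nelson's theorem \cite{Nel}. It maps $G(\sqrt p\,\cdot)$ to $A\mapsto\E G(A+\sqrt{p-1}\,Y)$, which dominates $G$ by \eqref{submean}. Hence
\begin{equation}\label{hyper}
\|G(Y)\|_p\le\|G(\sqrt p\,Y)\|_2 .
\end{equation}

We may assume that $\Theta$ is finite and that $F>0$. Let $D_1=(D^2+1)^{1/2}$, and let $y$ be an independent standard complex Gaussian variable. Replace each $g$ by $g+(D_1^2-\|g\|_2^2)^{1/2}y$. This map is $(1+D)$-Lipschitz, and by \eqref{submean} it does not decrease the expected supremum. So we may assume that all elements of $\Theta$ have norm $D_1$.

Let $\omega$ be independent and uniform on the unit circle, and put
\[
F_s(A)=\bigl(\E F(2\omega A+\sqrt s\,Y)^2\bigr)^{1/2},\qquad s\ge0 .
\]
The function $F_s$ is continuous and of polynomial growth, and it is psh by Minkowski's inequality. It increases in $s$ by \eqref{submean}. Circle means of subharmonic functions increase with the radius, so $F_s(aA)\le F_s(A)$ for $|a|\le1$. Finally, the Poisson kernel at half the radius is at most $3$, so $F\le\sqrt3\,F_s$.

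Choose subsets $\Theta_0=\{g_0\},\Theta_1,\dots,\Theta_N=\Theta$ such that $\Theta_j$ is a $2^{1-j}D_1$-net of $\Theta$ and $\ln|\Theta_j|\le C_1j$, where $C_1$ depends only on $D$. Put
\[
\delta_j=2^{2-j}D_1,\qquad p_j=4j^3,\qquad s_j=4\sum_{k>j}p_k\delta_k^2 .
\]
For $g\in\Theta_j$, $j\ge1$, let $g'$ be a nearest point of $\Theta_{j-1}$. Since the norms are equal, $g=ag'+g''$, where $|a|\le1$, $g''$ is independent of $g'$, and $\varepsilon:=\|g''\|_2\le\delta_j$. Given $Z(g')=A$, the matrix $Z(g)$ has the law of $aA+\varepsilon Y$. By \eqref{hyper},
\[
\|F_{s_j}(aA+\varepsilon Y)\|_{p_j}\le\|F_{s_j}(aA+\sqrt{p_j}\,\varepsilon Y)\|_2=F_{s_j+4p_j\varepsilon^2}(aA)\le F_{s_{j-1}}(A).
\]
Therefore the variables
\[
\xi_j=\max_{g\in\Theta_j}\frac{F_{s_j}(Z(g))}{F_{s_{j-1}}(Z(g'))}
\]
satisfy $\|\xi_j\|_{p_j}\le|\Theta_j|^{1/p_j}\le e^{C_1/(4j^2)}$. Following the chain from each $g$ down to $g_0$ gives
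\[
\sup_{g\in\Theta}F(Z(g))\le\sqrt3\,F_{s_0}(Z(g_0))\prod_{j=1}^N\xi_j .
\]
We have $\sum_j1/p_j<1/2$, and $\|F_{s_0}(Z(g_0))\|_2=\|F(\tau Y)\|_2$ with $\tau^2=4D_1^2+s_0$. H\"older's inequality completes the proof.
\end{proof}

\end{document}
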